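\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb,geometry,hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{que}[equation]{Question}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ca}{\mathcal A}
\newcommand{\cb}{\mathcal B}
\newcommand{\cc}{\mathcal C}
\newcommand{\cj}{\mathcal J}
\newcommand{\cl}{\mathcal L}
\newcommand{\cs}{\mathcal S}
\newcommand{\sep}{\operatorname{sep}}
\newcommand{\cone}{\operatorname{cone}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}
\title{Deligne's $K(\pi,1)$ theorem for simplicial arrangements in convex cones}
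\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the dimensions in which Deligne's theorem on finite simplicial arrangements extends to simplicial arrangements in convex cones. In dimension at most three every such arrangement, finite or infinite, has aspherical complexified complement. No symmetry and no curvature condition is assumed. This covers all triangulations of the Euclidean or hyperbolic plane by lines, all simplicial toric arrangements in dimension two, and all Weyl groupoids of rank three. In each dimension at least four the statement fails, already for a convex union of Weyl chambers. The proof builds a Garside category from the arrangement together with all the hyperplanes that miss the cone.
\end{abstract}

\section{Introduction}

\subsection{Background and motivation}
Let $V$ be a finite-dimensional real vector space and let $U\subset V$ be a non-empty open convex cone. An \emph{arrangement in $U$} is a set $\ca$ of linear hyperplanes, each meeting $U$, which is locally finite in $U$. Its \emph{chambers} are the components of $U\setminus\bigcup_{H\in\ca}H$, and its \emph{complexified complement} is
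$$
M(\ca,U)=(V+iU)\setminus\bigcup_{H\in\ca}(H+iH).
$$
The arrangement is \emph{simplicial} if every chamber is an open simplicial cone. It is \emph{thin} if, in addition, no facet of a chamber lies in $\partial U$. These notions were developed by Cuntz, M\"uhlherr and Weigel \cite{CMW}.

Two theorems say that $M(\ca,U)$ is aspherical for large classes of simplicial arrangements. The first is due to Deligne \cite{Deligne}. It covers all simplicial arrangements with $U=V$, and it uses nothing but the shape of the chambers. The second is the $K(\pi,1)$-conjecture for Artin groups, where $\ca$ is the reflection arrangement of a Coxeter group and $U$ is the interior of its Tits cone. Cases of it were proved in \cite{Hendriks,CD,PS,Huang,HP,HH}, among others, and a proof in general appears in the recent preprint \cite{OpenAI}.

The proofs for infinite Coxeter groups depend on the group. They use Coxeter elements, or metrics adapted to the Coxeter diagram, or, in \cite{OpenAI}, a categorical action built from the Coxeter matrix. So they leave open whether the reason for asphericity is the one that Deligne found.

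\begin{que}\label{que:main}
Is $M(\ca,U)$ aspherical for every simplicial arrangement in a convex cone?
\end{que}

Deligne's argument does not apply when $U\neq V$, since it relies on the gallery from a chamber to the opposite chamber. Without a reflection group, the main substitutes have been curvature conditions, namely Falk's weight test in dimension three \cite{Falk} and the injective metrics of Goldman and Huang \cite{GH}. Simplicial arrangements need not be non-positively curved in this sense. Huang \cite{Huang} observed this difficulty for the Falk subcomplexes of type $H_3$; see also Remark~\ref{rem:weights}.

\subsection{Simplicial arrangements in convex cones}
We answer Question~\ref{que:main} in every dimension.

\begin{thm}[=Theorem~\ref{thm:three}]\label{thm:A}
Suppose $\dim V\le 3$. Then $M(\ca,U)$ is aspherical for every simplicial arrangement $\ca$ in an open convex cone $U\subset V$.
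\end{thm}

\begin{thm}[=Theorem~\ref{thm:four}]\label{thm:B}
Suppose $\dim V\ge 4$. Then there is a finite simplicial arrangement $\ca$ in an open convex cone $U\subset V$ with $\pi_2(M(\ca,U))\neq 0$. In dimension four, $U$ can be taken to be the region between two mirrors of the reflection arrangement of type $D_4$.
\end{thm}

Theorem~\ref{thm:B} also shows that the $K(\pi,1)$ property of a reflection arrangement is not inherited by convex unions of its chambers.

We stress what is not proved here. The examples in Theorem~\ref{thm:B} are not thin, and we do not know the answer to Question~\ref{que:main} for thin arrangements of dimension at least four. That case contains the $K(\pi,1)$-conjecture for Artin groups. For reflection arrangements in their Tits cones, Theorem~\ref{thm:A} gives a new proof of known cases.

\subsection{Applications}

\begin{cor}[=Corollary~\ref{cor:affine}]
Let $\ca$ be a locally finite family of lines cutting $\R^2$ into triangles. Then the complement of its complexification in $\C^2$ is aspherical. In particular, every complexified toric arrangement in $(\C^*)^2$ which cuts the compact torus into triangles has aspherical complement.
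\end{cor}

The lines need not be periodic, and they may have infinitely many directions. Corollary~\ref{cor:surface} gives the analogous statement for geodesics on hyperbolic surfaces. Theorem~\ref{thm:A} also applies to the arrangement of any Weyl groupoid of rank three in its Tits cone \cite{CMW2}, and to any convex union of chambers of a finite simplicial arrangement of rank three.

\subsection{A Garside structure outside the cone}
We restore the opposite chamber by letting galleries leave $U$, travel to $-U$, and come back. Outside $\pm U$ the hyperplanes of $\ca$ can form any pattern, so we enlarge the arrangement by \emph{all} hyperplanes that miss $U$. A gallery may wind around a hyperplane of $\ca$ as often as it likes. The new hyperplanes, however, must be crossed in step with each other, as they are by the imaginary part of $e^{i\theta}z$ for $z\in M(\ca,U)$. This rule keeps them from contributing to the topology.

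The outcome is a family of posets which play the role of the weak order. If they are lattices, then $M(\ca,U)$ is a homotopy retract of an aspherical space built from a Garside category (Theorem~\ref{thm:criterion}). This part works in all dimensions. We then prove the lattice property in dimension three (Proposition~\ref{prop:lattice}).

The idea of enlarging a structure until it becomes Garside comes from McCammond and Sulway \cite{MS}, and that of adding a cyclic direction from Haettel and Huang \cite{HaeH}. Our generalized chambers are close to Dyer's biclosed sets \cite{Dyer}. Proposition~\ref{prop:lattice} extends the theorem of Bj\"orner, Edelman and Ziegler \cite{BEZ} that, in rank three, the poset of regions with a simplicial base region is a lattice. The contraction in Lemma~\ref{lem:J} is a version of the standard one for Garside groups \cite{CMeW}.

\subsection{Structure of the article and reading guide}
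Section~\ref{sec:states} defines the posets. Section~\ref{sec:criterion} proves the asphericity criterion and Section~\ref{sec:lattice} proves the lattice property. These two sections can be read in either order. Section~\ref{sec:three} combines them. Section~\ref{sec:four} contains the counterexample and does not depend on the rest.

\section{States and simple moves}\label{sec:states}

In Sections~\ref{sec:states}--\ref{sec:lattice} we assume that $\ca$ is finite, that $U\ne V$, and that the closure of $U$ is polyhedral.

\subsection{Roots and orders}
Let $\Gamma\subset V^*$ be the set of linear forms which are positive on $U$. Then $\Gamma\cup\{0\}$ is a non-zero polyhedral cone containing no line, and $U$ is the set where all elements of $\Gamma$ are positive. An \emph{inner root} is a linear form whose kernel belongs to $\ca$. It takes both signs on $U$, so it does not lie in $\pm\Gamma$. Let $\Phi$ consist of the inner roots and the elements of $\pm\Gamma$. We call the elements of $\Phi$ \emph{roots}.

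For $X\subset V^*$, let $\cone(X)$ be the set of non-empty linear combinations of elements of $X$ with positive coefficients. An \emph{order} is a subset $P=\cone(P)$ of $V^*$ such that $V^*=P\sqcup\{0\}\sqcup -P$. We use three standard facts.
\begin{enumerate}
\item[(O1)] If $0\notin\cone(X)$, then $X$ is contained in an order.
\item[(O2)] If $X$ is finite and $0\notin\cone(X)$, then some $y\in V$ satisfies $\beta(y)>0$ for all $\beta\in X$.
\item[(O3)] The set of orders is compact in the product topology on subsets of $V^*$.
\end{enumerate}

\subsection{The germ of simple moves}

\begin{definition}
A \emph{state} is a pair $h=(\Pi,\lambda)$, where $\Pi=P\cap\Phi$ for some order $P$, and $\lambda:\Gamma\to\Z$ is a function such that
\begin{enumerate}
\item $(-1)^{\lambda(\gamma)}\gamma\in\Pi$ for all $\gamma\in\Gamma$;
\item $\max\lambda-\min\lambda\le 1$.
\end{enumerate}
If $h=(\Pi,\lambda)$ and $h'=(\Pi',\lambda')$ are states with $\lambda\le\lambda'\le\lambda+1$, we call the pair $s=(h\to h')$ a \emph{simple move}. We put $\sep(s)=\Pi\setminus\Pi'$, and say that $s$ \emph{crosses} the roots in $\pm\sep(s)$.
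\end{definition}

One should think of $\lambda(\gamma)$ as the number of times that $\ker\gamma$ has been crossed. By (O2), the states with $\lambda\equiv0$ correspond to the chambers of $\ca$ in $U$, where $\Pi$ is the set of roots which are positive on the chamber.

The product of $h\to h'$ and $h'\to h''$ is defined when no root is crossed by both moves. In that case $h\to h''$ is a simple move, and it is the product. This makes the set $\cs$ of simple moves a \emph{germ}, that is, a category with partially defined composition. The germ is associative, because a triple product is defined, in either bracketing, exactly when no root is crossed twice. It is cancellative, because a simple move is determined by its endpoints.

Let $\cs(h)$ be the set of simple moves starting at $h$, ordered by left divisibility in $\cs$. Then $s\mapsto\sep(s)$ identifies $\cs(h)$ with a family of subsets of $\Pi$, ordered by inclusion. To describe this family, let $k=\min\lambda$ and
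$$
\Gamma_0=\{(-1)^k\gamma\mid\lambda(\gamma)=k\},\qquad
\Gamma_1=\{(-1)^{k+1}\gamma\mid\lambda(\gamma)=k+1\}.
$$
Thus $\Gamma_0\neq\emptyset$, and $\Gamma_0\sqcup\Gamma_1$ is the set of roots in $\Pi$ which are not inner. A \emph{cap} is a set of the form $\Pi\setminus Q$, where $Q$ is an order. A cap $X$ is \emph{admissible} if
\begin{equation}\label{eq:adm}
X\cap\Gamma_1\neq\emptyset\ \Longrightarrow\ \Gamma_0\subset X.
\end{equation}
This says that the function $\lambda'$ determined by $X$ does not take both values $k$ and $k+2$. Hence \emph{$\cs(h)$ is the poset of admissible caps}.

The map $\tau(\Pi,\lambda)=(-\Pi,\lambda+1)$ is an automorphism of $\cs$. The greatest element of $\cs(h)$ is $\Delta=(h\to\tau h)$.

\section{A lattice criterion for asphericity}\label{sec:criterion}

In this section we prove the following, with no assumption on $\dim V$.

\begin{thm}\label{thm:criterion}
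If $\cs(h)$ is a lattice for every state $h$, then $M(\ca,U)$ is aspherical.
\end{thm}

\subsection{An aspherical poset}
We use the following criterion from Garside theory. It requires no finiteness or Noetherianity.

\begin{thm}[{\cite{DDM}, \cite[Chapter VI, Section 2]{DDGKM}}]\label{thm:germ}
Let $\cs$ be an associative and left-cancellative germ. Suppose that, whenever $s$ ends where $t$ starts, the set of $u\in\cs$ such that $su$ is defined and $u$ left-divides $t$ in $\cs$ has a greatest element for left divisibility. Then the category $\cc$ presented by $\cs$ is left-cancellative, and $\cs$ embeds in $\cc$. Moreover, every morphism of $\cc$ has a greatest left divisor in $\cs$.
\end{thm}

Let $\cj$ be the set of simple moves, ordered by $s\le t$ if $t=usv$ in $\cs$ for some $u$ and $v$. The moves $u$ and $v$ are then unique.

\begin{lem}\label{lem:J}
If every $\cs(h)$ is a lattice, then every component of the order complex $|\cj|$ is aspherical.
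\end{lem}

\begin{proof}
For $s=(h\to h')$, put $\partial s=(h'\to\tau h)$. The product $su$ is defined if and only if $u$ left-divides $\partial s$. So the meet $\partial s\wedge t$ is the greatest element required in Theorem~\ref{thm:germ}, and we obtain a left-cancellative category $\cc$.

The number of times a morphism of $\cc$ crosses a given root is well defined and additive. Hence $\cc$ has no non-trivial invertible morphisms, divisors of simple moves are simple, and divisibility between simple moves is the same in $\cc$ as in $\cs$.

From $s\,\partial s=\Delta$ and $\partial s\,\tau(s)=\Delta$ we get $f\Delta=\Delta\tau(f)$ for every morphism $f$. It follows that a product of $n$ simple moves is both a left and a right divisor of $\Delta^n$. If $fg=f'g$, then $f\Delta^n=f'\Delta^n$ for some $n$. Hence $\Delta^n\tau^n(f)=\Delta^n\tau^n(f')$ and $f=f'$. Thus $\cc$ is cancellative and has common multiples on both sides. By Ore's theorem it embeds in its groupoid of fractions.

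If $s,t\in\cs(h)$ both left-divide $f$, then they left-divide the greatest simple left divisor of $f$, and so does $s\vee t$. Therefore $s\vee t$ is their least common right multiple in $\cc$. It has the form $ss'=tt'$ with $s',t'$ simple. Filling in a rectangular grid of such squares shows that any two morphisms with the same source have a least common right multiple.

Fix a state, and let $\cl$ be the set of morphisms of the groupoid which start there. Put $a\le b$ if $a^{-1}b\in\cc$. The map $a\mapsto a\Delta$ is an automorphism of this poset. Let $e_n=\Delta^n\in\cl$ for $n\in\Z$. Every $a\in\cl$ satisfies $e_{-n}\le a\le e_n$ for large $n$. Thus any two elements of $\cl$ have a common lower bound, and then a join by the previous paragraph. Let
$$
\widetilde\cj=\{(a,b)\in\cl\times\cl\mid a\le b\le a\Delta\},
$$
with $(a,b)\le(a',b')$ if $a'\le a$ and $b\le b'$. The map $(a,b)\mapsto a^{-1}b$ takes the elements below $(a,b)$ isomorphically onto the elements of $\cj$ below $a^{-1}b$, and likewise for the elements above. So $|\widetilde\cj|$ covers the component of $|\cj|$ containing the chosen state.

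It remains to show that $|\widetilde\cj|$ is contractible. Define
$$
r_n(a,b)=(a\vee e_n,\ b\vee e_n),\qquad q_n(a,b)=(a\vee e_n,\ b\vee e_{n+1}).
$$
Since $b\vee e_{n+1}\le a\Delta\vee e_n\Delta=(a\vee e_n)\Delta$, these are order-preserving self-maps of $\widetilde\cj$. They satisfy $r_n\le q_n\ge r_{n+1}$, so all the $r_n$ are homotopic. On a finite subset of $\widetilde\cj$, the map $r_n$ is the inclusion for $n\ll0$ and is constant for $n\gg0$. Hence every finite subcomplex of $|\widetilde\cj|$ is null-homotopic in $|\widetilde\cj|$.
\end{proof}

\subsection{A larger model of the complement}
We write points of $V\otimes\C$ as $z=x+iy$. Choose a finite set $\cb\subset\Gamma$ which generates the cone $\Gamma$ and which, for every intersection $F$ of hyperplanes of $\ca$, contains generators of $\{\gamma\in\Gamma\mid\gamma|_F=0\}$.

Consider the pairs $(z,\theta)$, with $\theta\in\R^{\cb}$, such that no inner root vanishes at $z$ and $\gamma(z)\in\R_{>0}\,e^{i\pi\theta_\gamma}$ for all $\gamma\in\cb$. For $k\in\Z$, let $E_k$ be the set of pairs with $\theta\in(k,k+2)^{\cb}$, and let $M_k$ be the set of pairs with $\theta\in(k,k+1)^{\cb}$. Put $E=\bigcup_kE_k$. The $E_k$ are open in $E$. We have $E_{k-1}\cap E_k=M_k$, and $E_j\cap E_k=\emptyset$ if $|j-k|\ge2$.

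On $E_k$ the vector $\theta$ is determined by $z$. So we regard $E_k$ as the set of $z$ at which no inner root vanishes and $(-1)^k\gamma(z)\notin[0,\infty)$ for all $\gamma\in\cb$. Then $M_0=M(\ca,U)$.

\begin{lem}\label{lem:E}
The inclusion $M_0\to E$ is a weak homotopy equivalence.
\end{lem}

\begin{proof}
The sets $E_k$ form a linear chain. So it is enough to show that $M_k\to E_k$ and $M_{k+1}\to E_k$ are homotopy equivalences. By symmetry we may take $k=0$. Let $E'=\{z\in E_0\mid x\in-U\}$.

Take $z\in E_0$, and let $F$ be the intersection of the hyperplanes of $\ca$ containing $y$, with $F=V$ if there are none. We claim that $x+F$ meets $-U$. Otherwise there is $\gamma\in\Gamma$ with $\gamma|_F=0$ and $\gamma(x)\ge0$. By the choice of $\cb$ we may take $\gamma\in\cb$. Then $\gamma(z)\in[0,\infty)$, which is a contradiction.

Pick $\xi\in(x+F)\cap-U$. If $z'=x'+iy'$ is close to $z$, then every inner root $\alpha$ with $\alpha(y')=0$ vanishes on $F$, and hence satisfies $\alpha(\xi)\alpha(x')>0$. A partition of unity therefore gives a continuous map $\xi:E_0\to-U$ such that
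$$
\alpha(\xi(z))\,\alpha(x)>0\quad\text{whenever $\alpha$ is an inner root with $\alpha(y)=0$.}
$$
Move $x$ linearly to $\xi(z)$, keeping $y$ fixed. This homotopy stays in $E_0$ and preserves $E'$, $M_0$ and $M_1$. Hence $E'\to E_0$ and $E'\cap M_j\to M_j$, for $j=0,1$, are homotopy equivalences.

Finally, choose a continuous function $c\ge0$ on $E'$ such that $y-c(z)x\in U$ and $y+c(z)x\in-U$. The homotopies $y\mapsto y\mp t\,c(z)x$, for $0\le t\le1$, stay in $E'$. They show that $E'\cap M_0\to E'$ and $E'\cap M_1\to E'$ are homotopy equivalences.
\end{proof}

\subsection{Comparing the two spaces}
For a simple move $s=((\Pi,\lambda)\to(\Pi',\lambda'))$, let $O(s)\subset E$ be the open set defined by
\begin{itemize}
\item $\im\alpha(z)>0$ for each inner root $\alpha\in\Pi\cap\Pi'$;
\item $\alpha(z)\notin[0,\infty)$ for each inner root $\alpha\in\sep(s)$;
\item $\lambda(\gamma)<\theta_\gamma<\lambda'(\gamma)+1$ for each $\gamma\in\cb$.
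\end{itemize}
If $s\le t$ in $\cj$, then $O(s)\subset O(t)$.

\begin{lem}\label{lem:O}
Each $O(s)$ is contractible.
\end{lem}

\begin{proof}
For finite sets $C,S\subset V^*$, put
$$
O(C,S)=\{z\mid \im\beta(z)>0\text{ for }\beta\in C,\ \ \beta(z)\notin[0,\infty)\text{ for }\beta\in S\}.
$$
This set is contractible if $0\notin\cone(C)$ and $0\notin\cone(S)$. Indeed, by (O2) there is $x_0$ at which all elements of $S$ are negative. Moving $x$ linearly to $x_0$ retracts $O(C,S)$ onto $x_0+i\{y\mid\beta(y)>0\text{ for }\beta\in C\}$, which is convex and non-empty.

We may assume $\min\lambda=0$. Let $\Psi$ consist of $\pm\cb$ and one pair $\pm\alpha$ of inner roots for each hyperplane of $\ca$. Put $C=\Psi\cap\Pi\cap\Pi'$ and $S=\Psi\cap\sep(s)$. If $\lambda'\le1$, then $O(s)$ is the subset $O(C,S)$ of $E_0$, and we are done.

Now suppose that $\lambda'$ takes the value $2$, so that $\lambda'\ge1$. Then $O(s)\subset E_0\cup E_1$. Putting $S_j=S\cap\Gamma_j$, we have
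\begin{align*}
O(s)\cap E_0&=O(C\cup S_1,\ S\setminus S_1),\\
O(s)\cap E_1&=O(C\cup -S_0,\ S\setminus S_0),\\
O(s)\cap E_0\cap E_1&=O(C\cup S_1\cup -S_0,\ S\setminus(S_0\cup S_1)).
\end{align*}
The first two sets are contractible, because $C\cup S_1\subset\Pi$ and $C\cup-S_0\subset\Pi'$. For the third, note that $S_1\cup-S_0\subset-\Gamma$. If $0\in\cone(C\cup-\Gamma)$, then some $\gamma\in\Gamma$ lies in $\cone(C)$, and hence in $\Pi\cap\Pi'$. Then $\lambda(\gamma)$ and $\lambda'(\gamma)$ are both even, so both are $0$. This contradicts $\lambda'\ge1$. So the third set is contractible too, and therefore so is $O(s)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
By Lemma~\ref{lem:O} and induction on skeleta, there is a map $f:|\cj|\to E$ sending each simplex with largest vertex $t$ into $O(t)$. Let $\cj_0\subset\cj$ be the finite poset of moves between states with $\lambda\equiv0$, that is, between chambers in $U$. Then $f$ restricts to a map $f_0:|\cj_0|\to M_0$.

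We claim that $f_0$ is a weak homotopy equivalence. For $z\in M_0$, let $\mu(z)\in\cj_0$ be the move from the chamber containing $y-\varepsilon x$ to the chamber containing $y+\varepsilon x$, for small $\varepsilon>0$. It crosses the inner roots vanishing at $y$, and $\sep(\mu(z))$ consists of those which are negative at $x$. Comparing signs one root at a time gives, for $t\in\cj_0$,
$$
z\in O(t)\iff\mu(z)\le t.
$$
Give $\cj_0$ the topology whose open sets are the lower sets. Then $\mu$ is continuous, and the preimage of each basic open set $(\cj_0)_{\le t}$ is the contractible set $O(t)$. By McCord's theorem \cite[Theorem 6]{McCord}, $\mu$ is a weak homotopy equivalence. Both $\mu f_0$ and McCord's weak equivalence $|\cj_0|\to\cj_0$ send a simplex with largest vertex $t$ into the contractible set $(\cj_0)_{\le t}$. So these two maps are homotopic, and the claim follows.

By the claim and Lemma~\ref{lem:E}, the composite $|\cj_0|\to|\cj|\to E$ is a weak homotopy equivalence. By Lemma~\ref{lem:J} it induces the zero map on $\pi_n$ for $n\ge2$. Hence $\pi_n(M_0)=\pi_n(E)=0$ for $n\ge2$.
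\end{proof}

\section{The lattice property in dimension three}\label{sec:lattice}

This section is devoted to the following proposition.

\begin{prop}\label{prop:lattice}
Suppose $\dim V=3$ and $\ca$ is simplicial. Then $\cs(h)$ is a lattice for every state $h$.
\end{prop}

Fix $h=(\Pi,\lambda)$ and an order $P$ with $\Pi=P\cap\Phi$. After applying a power of $\tau$, we assume $\min\lambda=0$. Thus $\Gamma_0=P\cap\Gamma$ and $\Gamma_1=P\cap-\Gamma$.

If $X=\Pi\setminus Q$ is a cap, then $X\subset-Q$ and $\Pi\setminus X\subset Q$. So $\Pi\setminus X$ is also a cap, and a root in $\cone(X)$ belongs to $X$. If $X$ is admissible, then its complement $N=\Pi\setminus X$ satisfies
\begin{equation}\label{eq:coadm}
N\cap\Gamma_0\neq\emptyset\ \Longrightarrow\ \Gamma_1\subset N.
\end{equation}

\subsection{Two lemmas on planes}

\begin{lem}\label{lem:nested}
Suppose the orders $Q_1,Q_2,Q_3$ all agree with $P$ on a plane $\sigma\subset V^*$. Then two of the sets $P\setminus Q_i$ are nested.
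\end{lem}

\begin{proof}
Fix $u\notin\sigma$. For an order $Q$ agreeing with $P$ on $\sigma$, put $I_Q=\{p\in\sigma\mid u+p\in Q\}$. This is an upper set for the total order on $\sigma$ defined by $P$, so any two such sets are nested. The set $P\setminus Q$ consists of the positive multiples of the vectors $u+p$ with $p\in I_P\setminus I_Q$, and of the vectors $-(u+p)$ with $p\in I_Q\setminus I_P$. Two of the three sets $I_{Q_i}$ lie on the same side of $I_P$, and the corresponding sets $P\setminus Q_i$ are nested.
\end{proof}

\begin{lem}\label{lem:plane}
Let $\varphi\in\Gamma_0$ and $\psi\in\Gamma_1$. They span a plane $\sigma$. Order the rays of the half-plane $P\cap\sigma$ by angle, so that $\varphi$ comes before $\psi$. Then:
\begin{enumerate}
\item the rays up to $\varphi$ lie in $\Gamma_0$, and the rays from $\psi$ on lie in $\Gamma_1$;
\item for any order $Q$, the set $(P\setminus Q)\cap\sigma$ is an initial or a final segment of $P\cap\sigma$, possibly empty.
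\end{enumerate}
\end{lem}

\begin{proof}
The vectors $\varphi$ and $-\psi$ lie in $\Gamma$, and exactly one of them lies in $P$. So they are linearly independent. The sector between $-\psi$ and $\varphi$ lies in $\Gamma$. It contains the rays of $P\cap\sigma$ up to $\varphi$, and the negatives of the rays from $\psi$ on. This gives (1). Assertion (2) holds because $Q\cap\sigma$ is also a half-plane.
\end{proof}

\subsection{Interpolation}
The main step is the following.

\begin{lem}\label{lem:interpolation}
Let $X_1,X_2,Y_1,Y_2$ be admissible caps with $X_i\subset Y_j$ for all $i,j$. Then there is an admissible cap $Z$ with $X_1\cup X_2\subset Z\subset Y_1\cap Y_2$.
\end{lem}

Put $N_j=\Pi\setminus Y_j$. The lemma is clear if $X_1,X_2$ are nested, or if $N_1,N_2$ are nested. We assume from now on that neither pair is nested. In particular the four caps $X_1,X_2,N_1,N_2$ are non-empty. We want to separate $X_1\cup X_2$ from $N_1\cup N_2$, and we begin by showing that a failure of separation would be very rigid.

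\begin{lem}\label{lem:cross}
Suppose $\cone(X_1\cup X_2)$ meets $\cone(N_1\cup N_2)$. Then for \emph{every} choice of $\xi_i\in X_i$ and $\eta_j\in N_j$, any three of these four vectors are linearly independent, and there is a relation
\begin{equation}\label{eq:rel}
a_1\xi_1+a_2\xi_2=b_1\eta_1+b_2\eta_2
\end{equation}
with all coefficients positive.
\end{lem}

\begin{proof}
Let $(\xi_1,\xi_2,\eta_1,\eta_2)$ range over the convex set
$$
K=\cone(X_1)\times\cone(X_2)\times\cone(N_1)\times\cone(N_2).
$$
Let $K'\subset K$ be the set of quadruples admitting a non-trivial relation \eqref{eq:rel} with non-negative coefficients. It is non-empty by assumption. It is closed in $K$, as one sees by normalizing the coefficients to have sum $1$.

In such a relation no coefficient vanishes. Suppose for instance that $a_2=0$, and write $X_1=\Pi\setminus Q$. The left side lies in $-Q\cup\{0\}$ and the right side lies in $Q\cup\{0\}$, so both are zero. As the four vectors lie in $P$, the relation is trivial. If $b_2=0$, argue in the same way with the order defining $Y_1$.

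So for a quadruple in $K'$, the space of linear relations meets the open positive orthant but meets its boundary only in $0$. This space is therefore a line. It follows that any three of the four vectors form a basis of the three-dimensional space $V^*$. The coefficients of the relation then vary continuously with the quadruple, so $K'$ is open in $K$. Hence $K'=K$.
\end{proof}

\begin{lem}\label{lem:disjoint}
The cones $\cone(X_1\cup X_2)$ and $\cone(N_1\cup N_2)$ are disjoint.
\end{lem}

\begin{proof}
Suppose not. By the linear independence in Lemma~\ref{lem:cross}, the four caps $X_1,X_2,N_1,N_2$ are pairwise disjoint.

\medskip\noindent
\underline{Case 1: $\Gamma_1=\emptyset$.} Then $\Pi$ is the set of roots which are positive on a chamber $A\subset U$. Since $\ca$ is simplicial, $A$ is defined by three inequalities $\beta_1,\beta_2,\beta_3>0$. Each facet of $A$ lies in a hyperplane of $\ca$ or in a supporting hyperplane of $U$. So each $\beta_i$ belongs to $\Pi$, and $\Pi\subset\cone(\beta_1,\beta_2,\beta_3)$. Every non-empty cap therefore contains one of the $\beta_i$, and there cannot be four disjoint ones.

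\medskip\noindent
\underline{Case 2: $\Gamma_1\neq\emptyset$.} Call a cap \emph{small} if it consists of inner roots. If $X_i$ is not small, it meets $\Gamma_0$ by \eqref{eq:adm}, and we choose $\xi_i\in\Gamma_0$. If $N_j$ is not small, it meets $\Gamma_1$ by \eqref{eq:coadm}, and we choose $\eta_j\in\Gamma_1$. In the small caps we choose $\xi_i$ or $\eta_j$ arbitrarily. Write \eqref{eq:rel} as
$$
a_1\xi_1+a_2\xi_2-b_1\eta_1-b_2\eta_2=0.
$$
Each term coming from a cap that is not small lies in $\Gamma$. We go through the possibilities.

\smallskip\noindent
\underline{Case 2.1: at most one of the four caps is small.} Then either $0\in\Gamma$, or an inner root lies in $-\Gamma$. Both are impossible.

\smallskip\noindent
\underline{Case 2.2: exactly one $X_i$ and exactly one $N_j$ are small.} Say these are $X_1$ and $N_1$. Then $b_1\eta_1-a_1\xi_1=\gamma\in\Gamma$. If $\gamma\in\Pi$, then $\eta_1$ is a positive combination of $\xi_1$ and $\gamma$. Both lie in the cap $\Pi\setminus N_1$, so $\eta_1$ does too, which is false. If $-\gamma\in\Pi$, then $\xi_1$ is a positive combination of $\eta_1$ and $-\gamma$. Both lie in $\Pi\setminus X_1$, and we again have a contradiction.

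\smallskip\noindent
\underline{Case 2.3: $X_1,X_2$ are small and $N_1,N_2$ are not.} Let $\delta$ be the common value of the two sides of \eqref{eq:rel}. From the right side, $\delta\in\Gamma_1$. From the left side, $\delta\in Y_1\cap Y_2$. Hence $\Gamma_0\subset Y_1\cap Y_2$ by \eqref{eq:adm}.

Let $\sigma$ be the plane spanned by $\xi_1$ and $\xi_2$. The convex set $\Gamma\cap\sigma$ avoids the lines $\R\xi_1$ and $\R\xi_2$, since $\xi_1,\xi_2$ are inner roots. It contains $-\delta$. So it lies in the open quadrant between $-\xi_1$ and $-\xi_2$.

Take $\varphi\in\Gamma_0$. The vectors $\eta_1$ and $\eta_2$ lie on opposite sides of $\sigma$, so there are $j$ and $c\ge0$ with $\varphi-c\eta_j\in\sigma$. This vector lies in $\Gamma$, and hence in the quadrant just described. Therefore
$$
c\eta_j\in\cone(\varphi,\xi_1,\xi_2)\subset\cone(Y_j).
$$
It follows that $c>0$ and $\eta_j\in Y_j$, which contradicts $\eta_j\in N_j$.

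\smallskip\noindent
\underline{Case 2.4: $N_1,N_2$ are small and $X_1,X_2$ are not.} This is Case 2.3 after exchanging $X_i$ with $N_i$, $\Gamma$ with $-\Gamma$, $\Gamma_0$ with $\Gamma_1$, and \eqref{eq:adm} with \eqref{eq:coadm}.

\smallskip\noindent
\underline{Case 2.5: at least three of the four caps are small.} Fix a plane $\sigma$ as in Lemma~\ref{lem:plane}. By that lemma, every non-empty initial or final segment of $P\cap\sigma$ meets $\Gamma_0\cup\Gamma_1$. So an order defining a small cap agrees with $P$ on $\sigma$. By Lemma~\ref{lem:nested}, two of the small caps are nested. But they are disjoint and non-empty.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:interpolation}]
By Lemma~\ref{lem:disjoint} and (O1), there is an order $Q$ containing $N_1\cup N_2\cup-X_1\cup-X_2$. The cap $Z=\Pi\setminus Q$ satisfies $X_1\cup X_2\subset Z\subset Y_1\cap Y_2$. It remains to show that $Z$ is admissible.

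Suppose not. Then there are $\psi\in Z\cap\Gamma_1$ and $\varphi\in\Gamma_0\setminus Z$. Apply Lemma~\ref{lem:plane} to the plane $\sigma$ which they span. The set $(P\setminus Q)\cap\sigma$ must be a final segment. So $Z$ contains all the rays from $\psi$ on, and none of the rays up to $\varphi$.

Write $X_i=\Pi\setminus Q_i$, and consider the segment $(P\setminus Q_i)\cap\sigma$. If it is non-empty and initial, then $X_i$ contains one of the rays up to $\varphi$. If it is non-empty and final, then $X_i$ meets $\Gamma_1$, so $\varphi\in X_i$ by \eqref{eq:adm}. Either conclusion contradicts $X_i\subset Z$. Thus $Q_1$ and $Q_2$ agree with $P$ on $\sigma$.

Write $N_1=\Pi\setminus Q_3$, and consider $(P\setminus Q_3)\cap\sigma$. If it is non-empty and final, then $N_1$ contains one of the rays from $\psi$ on. If it is non-empty and initial, then $\psi\in N_1$ by \eqref{eq:coadm}. Either conclusion contradicts $N_1\cap Z=\emptyset$. Thus $Q_3$ also agrees with $P$ on $\sigma$.

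By Lemma~\ref{lem:nested}, two of $X_1,X_2,N_1$ are nested. This is impossible, since $X_1,X_2$ are not nested and $N_1$ is non-empty and disjoint from the non-empty sets $X_1$ and $X_2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lattice}]
By (O3), the caps form a closed set in the product topology on subsets of $\Pi$. Condition \eqref{eq:adm} is also closed. So the admissible caps are closed under directed unions and directed intersections. They include $\emptyset$ and $\Pi$.

By Lemma~\ref{lem:interpolation}, the admissible upper bounds of two admissible caps form a downward directed family. Its intersection is their join. Likewise the admissible lower bounds form an upward directed family, whose union is their meet.
\end{proof}

\section{Asphericity in dimension three}\label{sec:three}

We now drop the finiteness assumptions.

\begin{thm}\label{thm:three}
Let $\ca$ be a simplicial arrangement in an open convex cone $U\subset V$ with $\dim V\le3$. Then $M(\ca,U)$ is aspherical.
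\end{thm}

\begin{proof}
If $U=V$, then $\ca$ is finite and this is Deligne's theorem \cite{Deligne}. So assume $U\ne V$. Multiplying $U$ by $\R_{>0}$ and each hyperplane by $\R$ preserves simpliciality and the homotopy type of the complement. So we may assume $\dim V=3$.

Let $D\subset M(\ca,U)$ be compact. By local finiteness, only finitely many chambers $A_1,\dots,A_m$ have closures meeting the set of imaginary parts of points of $D$. Let $U'$ be the intersection of $U$ with all open half-spaces that are bounded by a hyperplane of $\ca$ and contain every $A_i$. This is an open convex cone, and it contains the imaginary parts of the points of $D$.

Let $\ca'$ be the set of hyperplanes of $\ca$ meeting $U'$. Each of them separates two of the $A_i$, so $\ca'$ is finite. The chambers of $\ca'$ in $U'$ are chambers of $\ca$ in $U$. Thus $\ca'$ is simplicial. The closure of $U'$ is convex and is a finite union of closed simplicial cones, so it is polyhedral.

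By Proposition~\ref{prop:lattice} and Theorem~\ref{thm:criterion}, $M(\ca',U')$ is aspherical. Since $D\subset M(\ca',U')\subset M(\ca,U)$ and $D$ was arbitrary, $M(\ca,U)$ is aspherical.
\end{proof}

\begin{cor}\label{cor:affine}
Let $\ca$ be a locally finite family of lines cutting $\R^2$ into triangles. Then the complement of its complexification in $\C^2$ is aspherical. The same holds for the complement of a complexified toric arrangement in $(\C^*)^2$ which cuts the compact torus into triangles.
\end{cor}

\begin{proof}
Identify $\R^2$ with $\{x_3=1\}\subset\R^3$ and let $U=\{x_3>0\}$. The planes spanned by the lines form a simplicial arrangement in $U$. The map $z\mapsto(z_3,z/z_3)$ identifies its complexified complement with the product of the upper half-plane and the complement in $\C^2$. The toric complement is covered by the complement of a periodic family of lines.
\end{proof}

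\begin{cor}\label{cor:surface}
Let $\Sigma$ be a complete hyperbolic surface. Let $\mathcal G$ be a family of complete geodesics whose lifts are locally finite and cut $\mathbb H^2$ into triangles, possibly with ideal vertices. Then the space of tangent vectors to $\Sigma$ which are not tangent to any geodesic of $\mathcal G$ is aspherical.
\end{cor}

Here a zero vector based on a geodesic counts as tangent to it.

\begin{proof}
In the projective model, the lifts of $\mathcal G$ form a simplicial arrangement $\ca$ in the cone $U$ over $\mathbb H^2$. Send $x+iy\in M(\ca,U)$ to the velocity at $t=0$ of the curve $t\mapsto[y+tx]$ in $\mathbb H^2$. This is a bundle with fiber $\R_{>0}\times\R$ over a covering space of the space in the statement.
\end{proof}

\begin{remark}\label{rem:weights}
Theorem~\ref{thm:three} does not follow from Falk's weight test \cite{Falk}. That test asks for non-negative angles at the corners of the chambers such that each chamber is non-positively curved and certain cycles at each vertex have length at least $2\pi$. The cycle conditions force an angle of at least $\pi/2$ at each corner of a double point, and a total angle of at least $\pi$ on each side of a line at each vertex. By the Gauss--Bonnet formula, they exclude any triangle, subdivided or not, whose three vertices are double points in $U$.

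Simplicial arrangements can contain such triangles. The mirrors of $H_3$ are normal to the coordinate vectors and to the cyclic permutations of $(\pm1,\pm\phi,\pm\phi^{-1})$, where $\phi$ is the golden ratio. Let $U$ be the cone on which the three cyclic permutations of $(1,\phi,\phi^{-1})$ are positive. It is a convex union of chambers, and it contains the closed positive octant with the origin removed. The three edges of this octant give double points.
\end{remark}

\section{A counterexample in dimension four}\label{sec:four}

It is classical that the complement of a localization of a central arrangement is a homotopy retract of the whole complement; see \cite{Paris}. For a cone, the same argument works at any point of $V$, even one outside $U$.

\begin{lem}\label{lem:retract}
Let $\ca$ be a finite arrangement in $U$, let $x_0\in V$, and let $\ca_0$ be the set of hyperplanes of $\ca$ containing $x_0$. Then the inclusion $M(\ca,U)\to M(\ca_0,U)$ has a right homotopy inverse.
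\end{lem}

\begin{proof}
Choose a norm on $V$, and $\varepsilon>0$ such that the $\varepsilon$-ball about $x_0$ misses the hyperplanes of $\ca\setminus\ca_0$. Put $g(x)=x_0+\varepsilon x/(1+|x|)$. Then $g(x)$ lies on no hyperplane of $\ca\setminus\ca_0$, and it has the same sign as $x$ with respect to each hyperplane of $\ca_0$. So $x+iy\mapsto g(x)+iy$ maps $M(\ca_0,U)$ into $M(\ca,U)$. The linear homotopy from this map to the identity stays in $M(\ca_0,U)$.
\end{proof}

\begin{thm}\label{thm:four}
For each $n\ge4$ there is a finite simplicial arrangement $\ca$ in an open convex cone $U\subset\R^n$ with $\pi_2(M(\ca,U))\ne0$.
\end{thm}

\begin{proof}
By taking products with $\R_{>0}$, it is enough to treat $n=4$. Let $\alpha_0,\alpha_1,\alpha_2,\alpha_3$ be simple roots of type $D_4$, with $\alpha_0$ the central node. The highest root is $2\alpha_0+\alpha_1+\alpha_2+\alpha_3$. Let
$$
U=\{\alpha_0<0<2\alpha_0+\alpha_1+\alpha_2+\alpha_3\},
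$$
and let $\ca$ be the set of mirrors meeting $U$. The chambers of $\ca$ are Weyl chambers, so $\ca$ is simplicial.

Let $x_0$ be the point where $\alpha_0=1$ and $\alpha_1=\alpha_2=\alpha_3=0$. The only roots vanishing at $x_0$ are $\pm\alpha_1,\pm\alpha_2,\pm\alpha_3$, and their three mirrors meet $U$. So these mirrors form $\ca_0$. By Lemma~\ref{lem:retract}, it suffices to show $\pi_2(M(\ca_0,U))\neq0$.

Put $w_j=\alpha_j(z)$ for $j=1,2,3$, and $w=w_1+w_2+w_3$. Then $M(\ca_0,U)$ is defined by
$$
w_1w_2w_3\neq0,\qquad -\tfrac12\im w<\im\alpha_0(z)<0.
$$
Forgetting $\alpha_0(z)$ is a trivial bundle, with fiber a strip, over
$$
\{(w_1,w_2,w_3)\in(\C^*)^3\mid\im w>0\}.
$$
Dividing by $w$ identifies this base with the product of the upper half-plane and
$$
\{(w_1,w_2,w_3)\in(\C^*)^3\mid w_1+w_2+w_3=1\}.
$$
The last space is the complement of three lines in general position in $\C^2$. By Hattori's theorem \cite{Hattori} it is homotopy equivalent to the $2$-skeleton of the $3$-torus, which has non-zero $\pi_2$.
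\end{proof}

\begin{remark}
In this example three hyperplanes meet pairwise inside $U$, while their common line misses $U$ and lies on no other hyperplane. This cannot happen for a reflection arrangement in its Tits cone, because three pairwise commuting reflections generate a finite group and so fix a point in the interior of the cone. By Theorem~\ref{thm:criterion}, the example also shows that Proposition~\ref{prop:lattice} is false in dimension four.
\end{remark}

\end{document}
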